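\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ud}{\dot{\mathcal{U}}_\pi}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\AU}{{}_{\mathcal{A}}\dot U_{q,\pi}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof of the odd categorification of $U_q(\mathfrak{sl}_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
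Ellis and Lauda showed that the Grothendieck ring of the odd 2-category for $\mathfrak{sl}_2$ is the covering quantum group of Clark and Wang, and that its indecomposable 1-morphisms give the canonical basis. We give a short proof, valid over any field and over $\Z$. One identity in the odd nilHecke algebra shows both that every 2-morphism is a combination of partial closures of braid-like diagrams and that the 2-category acts on cyclotomic quotients. The theorem then follows by counting degrees.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The covering quantum group of Clark and Wang \cite{CW} depends on a parameter $\pi$ with $\pi^2=1$. It becomes quantum $\mathfrak{sl}_2$ at $\pi=1$ and quantum $\mathfrak{osp}_{1|2}$ at $\pi=-1$. Extending Lauda's categorification of the first of these \cite{La}, Ellis and Lauda built a 2-category $\Ud$ from the odd nilHecke algebra. Their main result \cite[Theorem 8.4]{EL} identifies $K_0(\Ud)$ with the integral covering quantum group. We reprove it, together with the classification of indecomposable 1-morphisms, as Theorem~\ref{thm-main}.

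We use the presentation of the 2-category due to Brundan and Ellis \cite{BE}, which follows Rouquier \cite{Ro} and is now standard. The presentation in \cite{EL} has more generators and relations. These play no part in the proof, and Section~\ref{sec-extra} derives them afterwards.

\subsubsection*{Earlier proofs}
Any proof must show that there are not too many 2-morphisms and that the 2-category does not collapse. In \cite{EL} the upper bound comes from simplifying arbitrary planar diagrams, as in \cite{La}. Non-collapse comes from the theorem of Kang, Kashiwara, and Oh on cyclotomic quotients \cite{KKO}, together with a long analysis of strong actions modelled on \cite{CL}. Biadjointness is then used to compute the maps between canonical 1-morphisms.

Starting from the smaller presentation, Brundan and Ellis derive the second adjunction, the cyclicity relations, and the other diagrammatic moves, and from these a spanning set. Dupont, Ebert, and Lauda \cite{DEL} proved by rewriting theory that this set is a basis. Brundan and Kleshchev \cite{BK} did so using odd Grassmannian bimodules. Either result gives another route to the Grothendieck ring.

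\subsubsection*{Closing braids}
Our argument needs neither the second adjunction nor cyclicity, and it uses no simplification of planar diagrams, basis theorem for the 2-category, or bilinear form. Its only outside input is the structure of the odd nilHecke algebra (Proposition~\ref{prop-EKL}). There are three steps.
\begin{enumerate}
\item We define one leftward cap and slide it across one strand (Lemma~\ref{lem-slide}). It follows that all 2-morphisms are obtained by closing strands of braid-like diagrams (Theorem~\ref{thm-span}).
\item The identity \eqref{eq-star} behind that slide also gives the action on cyclotomic quotients (Theorem~\ref{thm-action}).
\item Between canonical 1-morphisms, each closed strand raises the lowest possible degree (Proposition~\ref{prop-hom}). The closures therefore never have to be evaluated.
\end{enumerate}

\subsubsection*{Sources of the ideas}
The definition of the leftward cap, and the method of testing identities against the inverted 2-morphism, come from \cite{Br,BE}. Lemma~\ref{lem-slide} is a rotated form of a relation known from \cite{EL,BE}. Theorem~\ref{thm-action} is the rank one case of the theorem of \cite{KKO}, and our proof condenses the monic polynomial argument of Kang and Kashiwara \cite{KK}. Deducing indecomposability from positivity of degrees follows \cite{La}, and the even theorem over $\Z$ is in \cite{KLMS}. The contribution here is the combination of steps (1) and (3); step (1) is an analogue of Alexander's theorem on closed braids. We do not reprove the basis theorem of \cite{DEL,BK}.

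\section{Preliminaries}

\subsection{Conventions}\label{subsec-conv}
The ground ring $\Bbbk$ is any principal ideal domain, for example a field or $\Z$. We work in graded 2-supercategories \cite{BE1}, so a homogeneous 2-morphism $f$ has a degree in $\Z$ and a parity $p(f)\in\Z_2$. For 1-morphisms $X,Y$, we write $XfY$ for the horizontal composite of $f$ with identities. A product of two 2-morphisms is always their vertical composite. For $f\colon X\to X'$ and $g\colon Y\to Y'$, the interchange law is
\[
(fY')(Xg)=(-1)^{p(f)p(g)}(X'g)(fY).
\]
If $z$ is an endomorphism of an identity 1-morphism, then $zf$ means $(zX')f$. Summation indices are non-negative integers.

\subsection{The covering quantum group}
Let $\A_\pi=\Z[q^{\pm1},\pi]/(\pi^2-1)$ and $\Q(q)^\pi=\Q(q)[\pi]/(\pi^2-1)$, and put
\[
[n]=\frac{(\pi q)^n-q^{-n}}{\pi q-q^{-1}},\qquad [n]!=[1][2]\cdots[n].
\]
The $\Q(q)^\pi$-algebra $\dot U_{q,\pi}$ is generated by orthogonal idempotents $1_\la$ for $\la\in\Z$ and elements $E1_\la=1_{\la+2}E$ and $F1_\la=1_{\la-2}F$, subject to
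\begin{equation}\label{eq-cover}
EF1_\la-\pi FE1_\la=[\la]1_\la .
\end{equation}
Its integral form $\AU$ is the $\A_\pi$-subalgebra generated by $E^{(a)}1_\la=E^a1_\la/[a]!$ and $F^{(a)}1_\la=F^a1_\la/[a]!$ for $a\ge0$. The canonical basis of \cite{CW} consists of the elements $E^{(a)}F^{(b)}1_\la$ with $\la\le b-a$ and $F^{(b)}E^{(a)}1_\la$ with $\la\ge b-a$, up to powers of $\pi$. When $\la=b-a$ the two count as one element.

\subsection{Odd nilHecke algebras}
The algebra $H_n$ has odd generators $x_1,\dots,x_n$ of degree $2$ and $\tau_1,\dots,\tau_{n-1}$ of degree $-2$. Generators on disjoint sets of strands anticommute, and
\begin{equation}\label{eq-onh}
\tau_i^2=0,\qquad \tau_i\tau_{i+1}\tau_i=\tau_{i+1}\tau_i\tau_{i+1},\qquad
x_i\tau_i+\tau_ix_{i+1}=1=\tau_ix_i+x_{i+1}\tau_i .
\end{equation}

\begin{prop}[{\cite[Section 2]{EKL}}]\label{prop-EKL}
The elements $x_1^{k_1}\cdots x_n^{k_n}\tau_w$, with one reduced word chosen for each $w\in S_n$, form a basis of $H_n$. Moreover $H_n$ is a matrix algebra over the ring of odd symmetric polynomials. Its matrix units $e_{vw}$, for $v,w\in S_n$, have degree $2\ell(v)-2\ell(w)$ and parity $\ell(v)-\ell(w)$.
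\end{prop}

In particular, the lowest degree in $H_n$ is $-n(n-1)$, and this component has rank one. In $H_2$, induction on $k$ gives
\begin{equation}\label{eq-dot}
\tau x_1^k=(-1)^kx_2^k\tau+\sum_{i+j=k-1}(-1)^jx_2^jx_1^i,
\end{equation}
and likewise with $x_1$ and $x_2$ exchanged. Multiply on the right by $\tau$, and use \eqref{eq-dot} again to eliminate each $x_2^j\tau$. The result is
\begin{equation}\label{eq-star}
\tau x_1^k\tau=\sum_{i+j=k-1}(-1)^{ij}x_1^i\tau x_1^j+P_k .
\end{equation}
Here $P_0=P_1=0$. For $k\ge2$, the element $P_k$ is an integer combination of the $x_1^ix_2^j$ with $i+j=k-2$, in which $x_2^{k-2}$ has coefficient $(-1)^{k-1}$.

By Proposition~\ref{prop-EKL}, the elements $x_{n+1}^k\tau_n\cdots\tau_j$ with $1\le j\le n+1$ form a basis of $H_{n+1}$ as a left $H_n$-module. Moving the dots through $\tau_n$ gives, for $n\geq1$,
\begin{equation}\label{eq-mackey}
H_{n+1}=H_n\tau_nH_n\oplus\bigoplus_kH_nx_{n+1}^k,\qquad H_n\otimes_{H_{n-1}}H_n\cong H_n\tau_nH_n,
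\end{equation}
where the isomorphism is $h\otimes h'\mapsto(-1)^{p(h)}h\tau_nh'$.

\section{The odd 2-category}

\subsection{Definition of $\Ud$}
\begin{defn}[{\cite[Definition 1.5]{BE}}]\label{def-U}
The graded 2-supercategory $\U$ has objects $\la\in\Z$. Its 1-morphisms are the words in $\E\one_\la\colon\la\to\la+2$ and $\F\one_\la\colon\la\to\la-2$. It has odd generating 2-morphisms $x\colon\E\to\E$ and $\tau\colon\E^2\to\E^2$ of degrees $2$ and $-2$. It has even generating 2-morphisms $\eta\colon\one_\la\to\F\E\one_\la$ and $\ep\colon\E\F\one_\la\to\one_\la$ of degrees $1+\la$ and $1-\la$.

We impose the relations \eqref{eq-onh}, with strands numbered from the left, and the adjunction relations $(\ep\E)(\E\eta)=1$ and $(\F\ep)(\eta\F)=1$. Put
\[
\sigma=(\F\E\ep)(\F\tau\F)(\eta\E\F)\colon\E\F\to\F\E,\qquad \ep_k=\ep(x^k\F),\qquad \eta_k=(\F x^k)\eta .
\]
Finally, we adjoin the matrix entries of a two-sided inverse to
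\begin{align*}
\rho_\la&=(\sigma,\ep_0,\dots,\ep_{\la-1})^{T}\colon\E\F\one_\la\to\F\E\one_\la\oplus\one_\la^{\oplus\la}&&\text{if }\la\ge0,\\
\rho_\la&=(\sigma,\eta_0,\dots,\eta_{-\la-1})\colon\E\F\one_\la\oplus\one_\la^{\oplus-\la}\to\F\E\one_\la&&\text{if }\la\le0.
\end{align*}
\end{defn}

To form $\Ud$, adjoin shifts $q^d\pi^pX$, each with an isomorphism $X\to q^d\pi^pX$ of degree $d$ and parity $p$. Then adjoin finite direct sums, keep only the even 2-morphisms of degree zero, and split idempotents. Multiplying a 1-morphism by an element of $\mathbb N[q^{\pm1},\pi]$ means taking the corresponding sum of shifts.

The split Grothendieck group $K_0(\Ud)$ is an $\A_\pi$-algebra. Since $\sigma$ is odd of degree zero and $[-\la]=-\pi^\la[\la]$, the isomorphisms $\rho_\la$ give
\begin{equation}\label{eq-K0}
[\E\F\one_\la]-\pi[\F\E\one_\la]=\pi^{\la+1}[\la]\,[\one_\la].
\end{equation}
The downward generator of \cite{EL} is our $\pi^{\la+1}\F\one_\la$, which accounts for the factor $\pi^{\la+1}$.

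\subsection{Relations coming from the adjunction}
The following hold:
\begin{gather}
(\F x^k)\sigma=(-1)^k\sigma(x^k\F)+\sum_{i+j=k-1}(-1)^j\eta_i\ep_j,\label{eq-sdot}\\
(\ep_k\E)(\E\sigma)=(-1)^k(\E\ep)(\tau x_1^k\F),\qquad
(\sigma\E)(\E\eta_k)=(-1)^k(\F x_2^k\tau)(\eta\E),\label{eq-fork}\\
(\F\tau)(\sigma\E)(\E\sigma)=(\sigma\E)(\E\sigma)(\tau\F).\label{eq-braid}
\end{gather}
Indeed, \eqref{eq-sdot} for $k=1$ comes from $x_1\tau+\tau x_2=1$, and the general case follows by induction. For $k=0$, \eqref{eq-fork} is the definition of $\sigma$ with a zigzag removed, and the interchange law gives the other cases. Under the adjunction, \eqref{eq-fork} turns the two sides of \eqref{eq-braid} into $-(\E^2\ep)(\tau_1\tau_2\tau_1\F)$ and $-(\E^2\ep)(\tau_2\tau_1\tau_2\F)$.

\subsection{A symmetry and divided powers}
For an endomorphism $h$ of $\E^n$, let $h^*$ be its mate on $\F^n$ with respect to $\eta$ and $\ep$. Taking mates reverses the order of the strands, and $(gh)^*=(-1)^{p(g)p(h)}h^*g^*$. As in \cite{BE}, there is a Chevalley involution $\omega$ of $\U$. We take it to reverse vertical composition without signs, to satisfy $\omega(XfY)=\omega(X)\omega(f)\omega(Y)$, and to act by
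\[
\la\mapsto-\la,\qquad \E\leftrightarrow\F,\qquad \eta\leftrightarrow\ep,\qquad x\mapsto x^*,\qquad\tau\mapsto-\tau^*.
\]
To see that $\omega$ is well defined, note that it takes the relations \eqref{eq-onh} to their mates and exchanges the two adjunction relations. It sends $\sigma$ to $-\sigma$, $\ep_k$ to $\pm\eta_k$, and $\eta_k$ to $\pm\ep_k$, so it respects the inversion relations. It preserves degree and parity, and it extends to $\Ud$ with $\omega(qX)=q^{-1}\omega(X)$.

We have $\sum_{w\in S_n}(\pi q^2)^{\ell(w)}=q^{\binom n2}[n]!$. Hence Proposition~\ref{prop-EKL} gives a shift $\E^{(n)}\one_\la$ of the image of $e_{11}$ satisfying the first of the isomorphisms
\begin{equation}\label{eq-div}
\E^n\one_\la\cong[n]!\,\E^{(n)}\one_\la,\qquad \F^n\one_\la\cong[n]!\,\F^{(n)}\one_\la.
\end{equation}
The second follows on setting $\F^{(n)}\one_\la=\pi^{\binom n2}\omega(\E^{(n)}\one_{-\la})$.

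\section{An upper bound on 2-morphisms}

\subsection{The leftward cap}
In each weight $\la$ there are a unique $c\colon\F\E\one_\la\to\one_\la$ and unique endomorphisms $z_i$ of $\one_\la$, with $z_0=1$ and $z_i=0$ for $i<0$, such that
\begin{equation}\label{eq-c}
c\sigma=\sum_kz_{\la-k}\ep_k,\qquad c\eta_k=(-1)^{k+1}z_{\la+1+k}\quad(k\ge0).
\end{equation}
For $\la\ge0$, the first equation says that $(c,-z_\la,\dots,-z_1)=\ep_\la\rho_\la^{-1}$. For $\la<0$, the first equation and the cases $k<-\la$ of the second prescribe $c\rho_\la$. In both cases the remaining equations define the remaining $z_i$. The degree and parity of $c$ are $\la+1$, and $z_i$ has degree $2i$. Combining \eqref{eq-sdot} and \eqref{eq-c} gives
\begin{equation}\label{eq-curl}
c(\F x^k)\sigma=(-1)^k\sum_jz_{\la+k-j}\ep_j .
\end{equation}

For $f\colon\E X\to\E Y$, close the leftmost strand to obtain
\[
\tr(f)=(cY)(\F f)(\eta X)\colon X\to Y.
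\]
By the interchange law,
\begin{equation}\label{eq-tr}
g\tr(f)h=\pm\tr\big((\E g)f(\E h)\big),\qquad \tr(f)Z=\tr(fZ).
\end{equation}
By \eqref{eq-fork} we have $\tr(x_1^k\tau)=\big((c(\F x^k)\sigma)\E\big)(\E\eta)$. Thus \eqref{eq-curl} gives
\begin{equation}\label{eq-trtau}
\tr(x_1^k\tau)=(-1)^k\sum_jz_{\la+2+k-j}x^j\qquad\text{on }\E\one_\la .
\end{equation}

\begin{lem}\label{lem-slide}
As 2-morphisms $\E\F\E\one_\la\to\E\one_\la$,
\begin{equation}\label{eq-slide}
\E c=-(c\E)(\F\tau)(\sigma\E)-\sum_{i,j}(-1)^{i(j+1)}z_{\la+1-i-j}\,x^i(\ep_j\E).
\end{equation}
For $1\le i\le\la$, the endomorphism $\E z_i$ of $\E\one_\la$ is a linear combination of the $z_jx^{i-j}$ with $j\le i$.
\end{lem}

\begin{proof}
Let $D$ be the right side of \eqref{eq-slide}. Using \eqref{eq-braid}, then \eqref{eq-c} in weight $\la+2$, and then \eqref{eq-fork}, we find
\[
(c\E)(\F\tau)(\sigma\E)(\E\sigma)=\sum_k(-1)^kz_{\la+2-k}(\E\ep)(\tau x_1^k\tau\F).
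\]
Substitute \eqref{eq-star}. By \eqref{eq-fork}, the terms $x_1^i\tau x_1^j$ cancel the contribution of the sum in $D$. What remains is
\[
D(\E\sigma)=\sum_k(-1)^{k+1}z_{\la+2-k}(\E\ep)(P_k\F)=\sum_{j\le\la}w_{\la-j}(\E\ep_j),
\]
where $w_0=1$ and $w_i$ is a linear combination of the $z_jx^{i-j}$.

Suppose $\la\ge0$. Subtracting $(\E c)(\E\sigma)$ cancels the term $j=\la$ and leaves
\[
(D-\E c)(\E\sigma)=\sum_{j<\la}(w_{\la-j}-\E z_{\la-j})(\E\ep_j).
\]
Since $\E\rho_\la$ is invertible, $D=\E c$ and $w_i=\E z_i$ for $1\le i\le\la$.

Suppose $\la<0$. Then $D(\E\sigma)=0$. By the invertibility of $\E\rho_\la$, it is enough to check that $D(\E\eta_k)=(-1)^{k+1}\delta_{k,-\la-1}$ for $k<-\la$. By \eqref{eq-fork} and \eqref{eq-dot}, the first term of $D$ contributes
\[
(-1)^{k+1}\tr(\tau x_2^k\tau)=(-1)^{k+1}\sum_{i+j=k-1}(-1)^i\tr(x_1^ix_2^j\tau).
\]
If $\la=-1$, then $k=0$ and this vanishes, while the rest of $D$ contributes $-(\ep\E)(\E\eta)=-1$. If $\la\le-2$, the rest of $D$ is zero. In that case $\tr(x_1^ix_2^j\tau)=\pm x^j\tr(x_1^i\tau)$ vanishes for $i<-\la-2$ by \eqref{eq-trtau}. The only surviving term has $k=-\la-1$ and $j=0$, and it contributes $(-1)^{k+1}$.
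\end{proof}

\subsection{Braid-like 2-morphisms and their closures}
Let $\B(X,Y)$ be the span of all vertical composites $X\to Y$ of 2-morphisms of the forms
\[
hZ\quad(h\in H_k\text{ acting on }\E^k),\qquad \E^k\ep Z,\qquad z_iZ\quad(1\le i\le\mu),
\]
where $Z$ is a word and $\mu$ is the weight on its left. We call these 2-morphisms \emph{braid-like}. They are closed under $f\mapsto fZ$, and by Lemma~\ref{lem-slide} also under $f\mapsto\E f$. Put
\[
\T(X,Y)=\sum_n\tr^n\B(\E^nX,\E^nY).
\]
By \eqref{eq-tr}, $\T$ is closed under $\tr$, under $f\mapsto fZ$, and under composition on either side with $\B$.

A braid-like composite removes the letters $\F$ one at a time, from left to right. This has two consequences.
\begin{enumerate}
\item[(B1)] Each such composite $XY\to\E^m$ factors as $r'(rY)$ with $r\in\B(X,\E^k)$ and $r'\in\B(\E^kY,\E^m)$ for some $k$. To see this, cut just after the last $\F$ of $X$ is removed.
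\item[(B2)] Braid-like 2-morphisms from $\E^k\F^b\E^a$ to a power of $\E$ vanish unless $k\ge b$. They are spanned by the elements
\[
z\,h'\,(\E^{k-b}\ep^{(b)}\E^a)(h\F^b\E^a),\qquad h\in H_k,\quad h'\in H_{k-b+a}.
\]
Here $z$ is a monomial in the $z_i$ and $\ep^{(b)}\colon\E^b\F^b\to\one$ consists of $b$ nested caps. Indeed, a nilHecke element lying between two caps can be moved below all the caps by the interchange law.
\end{enumerate}

\begin{thm}\label{thm-span}
For every word $X$, every 2-morphism $X\to\E^m$ in $\U$ lies in $\T$.
\end{thm}

\begin{proof}
Call $g\colon V\to W$ \emph{admissible} if $t(XgY)\in\T$ for all words $X,Y$, all $m$, and all $t\in\T(XWY,\E^m)$. Admissible 2-morphisms are closed under linear combinations and both kinds of composition. It suffices to show that the generators are admissible, since we may then take $t$ to be the identity of $\E^m$.

We first claim that $g$ is admissible provided that
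\begin{equation}\label{eq-test}
r(\E^kg)\in\T\qquad\text{for all $k,l$ and all }r\in\B(\E^kW,\E^l).
\end{equation}
By (B1) we may assume that $t=\tr^n\big(r_3(r_2Y)(r_1WY)\big)$ with braid-like $r_i$, where $r_2\colon\E^kW\to\E^l$. Then
\[
t(XgY)=\pm\tr^n\Big(r_3\,\big((r_2(\E^kg))Y\big)\,(r_1VY)\Big),
\]
which lies in $\T$. This proves the claim.

\emph{Step 1: $x$, $\tau$, $\ep$, $\eta$, and the $z_i$ with $i\le\la$.}
For all of these except $\eta$, the 2-morphism $\E^kg$ is braid-like. For $\eta$, write $r$ as in (B2) with $a=b=1$. The adjunction relation gives $r(\E^k\eta)=zh'h$.

\emph{Step 2: $c$ and the remaining $z_i$.}
For $f\colon\E X\to\E Y$, substitute \eqref{eq-slide} into $\E\tr(f)=(\E cY)(\E\F f)(\E\eta X)$. The interchange law and \eqref{eq-fork} give
\[
\E\tr(f)=\pm\tr\big((\tau Y)(\E f)(\tau X)\big)+\sum_{i,j}\pm z_{\mu+1-i-j}(x^iY)f(x^jX),
\]
where $\mu$ is the weight on the left of $X$. Hence $\tr\B+\B$ is closed under $f\mapsto\E f$. It contains $c=\tr(\ep\E)$, so $\E^kc\in\T$ for all $k$. Thus $c$ is admissible, and by \eqref{eq-c} so is every $z_i$.

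\emph{Step 3: $g\colon V\to\E\F\one_\la$ is admissible if $\sigma g$ and the $\ep_jg$ with $j<\la$ are.}
For $j\ge\la$, equation \eqref{eq-curl} with $k=j-\la$ expresses $\ep_jg$ in terms of $c(\F x^k)\sigma g$ and the $z_{j-i}\ep_ig$ with $i<j$. So every $\ep_jg$ is admissible.

By (B2), we may take $r=z(\E^k\ep)(h\F)$ in \eqref{eq-test}, with $h\in H_{k+1}$. By \eqref{eq-mackey}, we may take $h=h'x_{k+1}^j$ or $h=h'\tau_kh''$ with $h',h''\in H_k$. Using \eqref{eq-fork} in the second case, $r(\E^kg)$ equals
\[
zh'\,\big(\E^k(\ep_jg)\big)\qquad\text{or}\qquad\pm zh'(\E^{k-1}\ep\E)(h''\F\E)\,\big(\E^k(\sigma g)\big).
\]
Both lie in $\T$, because $\ep_jg$ and $\sigma g$ are admissible.

\emph{Step 4: the entries of $\rho_\la^{-1}$.}
If $\la\ge0$ and $g$ is such an entry, then $\sigma g$ and the $\ep_jg$ with $j<\la$ are zero or identities, so Step 3 applies. If $\la<0$, the entries $g\colon\F\E\to\E\F$ and $g_j\colon\F\E\to\one$ satisfy
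\[
\sigma g+\sum_{j<-\la}\eta_jg_j=1.
\]
Compose with $c(\F x^k)$ for $k<-\la$. By \eqref{eq-curl} and \eqref{eq-c},
\[
c(\F x^k)=\sum_{j<-\la}\pm z_{\la+1+j+k}\,g_j .
\]
As $z_0=1$ and $z_i=0$ for $i<0$, these equations show successively that $g_{-\la-1},\dots,g_0$ are admissible. Hence so is $\sigma g$, and Step 3 applies to $g$.
\end{proof}

\section{The action on cyclotomic quotients}

In this section we extend scalars to the fraction field $K$ of $\Bbbk$ and ignore the $\Z$-grading.

\subsection{Constructing the action}
Fix $N\ge1$. Let $R_n=H_n/(x_1^N)$, with $R_0=K$. To the weight $\la=2n-N$ assign the category of right $R_n$-supermodules and all $R_n$-linear maps. To every other weight assign the zero category. Let $\E M=M\otimes_{R_n}R_{n+1}$, let $\F$ be restriction, and let $\eta$ and $\ep$ be the usual unit and counit. Define $x$ on $\E M$ and $\tau$ on $\E^2M=M\otimes_{R_n}R_{n+2}$ by
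\[
x(m\otimes r)=(-1)^{p(m)}m\otimes x_{n+1}r,\qquad \tau(m\otimes r)=(-1)^{p(m)}m\otimes\tau_{n+1}r .
\]
These are well defined because $x_{n+1}$ and $\tau_{n+1}$ supercommute with $H_n$. They are odd supernatural transformations. They satisfy \eqref{eq-onh}, since those relations are unchanged when the order of the strands is reversed. On $\E\F M=M\otimes_{R_{n-1}}R_n$ we have $\sigma(m\otimes r)=(-1)^{p(m)}m\otimes\tau_nr$.

\begin{lem}\label{lem-monic}
Let $g_l=\tau_n\cdots\tau_1x_1^l\tau_1\cdots\tau_n\in H_{n+1}$. Modulo $H_n\tau_nH_n$, this element is zero if $l<2n$, and it lies in $\pm x_{n+1}^{l-2n}+\sum_{j<l-2n}H_nx_{n+1}^j$ otherwise.
\end{lem}

\begin{proof}
Induct on $n$, starting from $n=0$ with $H_0\tau_0H_0=0$. The map $h\mapsto\tau_nh\tau_n$ takes $H_{n-1}\tau_{n-1}H_{n-1}$ into $H_n\tau_nH_n$ by the braid relation. For $h\in H_{n-1}$, it takes $hx_n^k$ to $\pm hP_k(x_n,x_{n+1})$ modulo $H_n\tau_nH_n$ by \eqref{eq-star}.
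\end{proof}

\begin{thm}\label{thm-action}
These data define an action of $\U$.
\end{thm}

\begin{proof}
We must show that $\rho_\la$ is bijective on each $R_n$-supermodule $M$. For $n=0$ this says that $1,x_1,\dots,x_1^{N-1}$ is a basis of $R_1$. Let $n\ge1$, and put
\[
\widetilde M=M\otimes_{H_n}H_{n+1},\qquad Q=\widetilde M/\widetilde Mx_1^NH_n .
\]
The formulas for $\sigma$, $\eta_k$, and $\xi:=\F x$ also define maps into $Q$, and these still satisfy \eqref{eq-sdot}. By \eqref{eq-mackey}, the maps $\sigma$ and $\eta_k$ into $Q$ are injective and
\[
Q=\sigma(\E\F M)\oplus\bigoplus_k\eta_k(M).
\]
Moreover $\F\E M=Q/J$, where $J$ is the image of $\widetilde Mx_1^NH_{n+1}$.

We first compute $J$. The subalgebra $H'$ generated by all the $x_i$ and by $\tau_2,\dots,\tau_n$ preserves $\widetilde Mx_1^N$, and $H_{n+1}=\sum_{j\le n}H'\tau_1\cdots\tau_j$. So $J$ is the image of $\widetilde Mx_1^N\tau_1\cdots\tau_n$. The space $\widetilde M$ is spanned by the elements $m\otimes x_{n+1}^k\tau_n\cdots\tau_j$, and $x_1^N$ kills those with $j\ge2$. Therefore
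\[
J=\sum_k\xi^ku(M),\qquad\text{where }u(m)=m\otimes g_N .
\]
Next, $\xi^ku(m)=\pm m\otimes g_{N+k}$. To see this, move $x_{n+1}^k$ through $\tau_n\cdots\tau_1$ by \eqref{eq-dot}. In an error term that omits $\tau_i$, a factor $x_i^j\tau_{i-1}\cdots\tau_1x_1^N\in H_n$ moves left across the tensor sign and kills $m$. Lemma~\ref{lem-monic} now gives, modulo $\sigma(\E\F M)$,
\begin{equation}\label{eq-tri}
\xi^ku(m)\equiv0\quad(k<\la),\qquad
\xi^ku(m)\in\pm\eta_{k-\la}(m)+\sum_{j<k-\la}\eta_j(M)\quad(k\ge\la).
\end{equation}

If $\la\le0$, then \eqref{eq-tri} shows that $J$ is a complement to $\sigma(\E\F M)\oplus\bigoplus_{j<-\la}\eta_j(M)$ in $Q$. This is the required bijectivity.

If $\la>0$, write $u=\sigma v$ with $v\colon M\to\E\F M$. Compare \eqref{eq-sdot} with \eqref{eq-tri} for $k=\la$. This shows that $\ep_jv=0$ for $j<\la-1$ and that $\ep_{\la-1}v$ is bijective. In particular, $\xi^ku=\pm\sigma(x^k\F)v$ for $k<\la$. By \eqref{eq-tri}, the spaces $\xi^ku(M)$ with $k\ge\la$ span a complement to $\sigma(\E\F M)$ in $Q$. Hence $\sigma\colon\E\F M\to Q/J$ is surjective with kernel $\sum_{k<\la}(x^k\F)v(M)$. The matrix $(\ep_{j+k}v)_{j,k<\la}$ is antitriangular with bijective antidiagonal entries, so $(\ep_0,\dots,\ep_{\la-1})$ maps this kernel bijectively onto $M^{\oplus\la}$. Thus $\rho_\la$ is bijective.
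\end{proof}

\subsection{Non-vanishing}
\begin{cor}\label{cor-nonzero}
No non-zero element of $\Bbbk$ annihilates the identity of $\F^b\E^a\one_\la$.
\end{cor}

\begin{proof}
By induction on $n$, the isomorphisms $\rho_\la$ show that $\E$ takes finite-dimensional $R_n$-supermodules to finite-dimensional ones. In the split Grothendieck group of these modules, with odd isomorphisms allowed, they give $\F\E-\E\F=N-2n$. Since $R_n=\E^nR_0$, it follows that $[\F R_n]=n(N-n+1)[R_{n-1}]$. Taking dimensions, $R_n\ne0$ for $n\le N$. Now choose $n$ large and $N=2n-\la$. The underlying space of $\F^b\E^aR_n$ is $R_{n+a}\neq0$.
\end{proof}

\section{Decategorification}

\subsection{Indecomposable 1-morphisms}
Fix weights $\la$ and $\nu$ of the same parity, and put $\kappa=(\la+\nu)/2$. The \emph{canonical} 1-morphisms $\la\to\nu$ are the $\F^{(b)}\E^{(a)}\one_\la$ if $\kappa\ge0$ and the $\E^{(a)}\F^{(b)}\one_\la$ if $\kappa\le0$. Here $2a-2b=\nu-\la$, so that $\kappa=\la+a-b$. When $\kappa=0$, either family may be chosen. The involution $\omega$ exchanges the two families up to parity shifts, so in the next two proofs we assume $\kappa\ge0$.

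\begin{prop}\label{prop-hom}
Let $G$ and $G'$ be canonical 1-morphisms $\la\to\nu$. Every 2-morphism $G'\to G$ of negative degree is zero. The space of 2-morphisms of degree zero, of both parities, is zero if $G\ne G'$, and it is free on the identity if $G=G'$.
\end{prop}

\begin{proof}
Let $G=\F^{(b)}\E^{(a)}\one_\la$ and $G'=\F^{(b')}\E^{(a')}\one_\la$, and put
\[
s=\tbinom a2+\tbinom b2+\tbinom{a'}2+\tbinom{b'}2 .
\]
By \eqref{eq-div}, the 2-morphisms $G'\to G$ of degree $d$ form a direct summand of the 2-morphisms $f\colon\F^{b'}\E^{a'}\one_\la\to\F^b\E^a\one_\la$ of degree $d-s$.

By adjunction, $f$ corresponds to $\hat f=(\ep^{(b)}\E^a)(\E^bf)\colon\E^b\F^{b'}\E^{a'}\to\E^a$. By Theorem~\ref{thm-span} and (B2), such 2-morphisms are spanned by the elements
\[
\hat f=\tr^n\Big(z\,h'\,(\E^{n'}\ep^{(b')}\E^{a'})(h\F^{b'}\E^{a'})\Big),\qquad h\in H_B,\quad h'\in H_A,
\]
where $n,n'\ge0$, $A=a+n=a'+n'$, and $B=b+n=b'+n'$.

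Put $\phi(t)=t(\nu+t)$. Both $\ep^{(b)}$ and $\ep^{(b')}$ have weight $\nu$ in their innermost region, so their degrees are $-\phi(b)$ and $-\phi(b')$. The operation $\tr^n$ has degree $\sum_{t=b}^{B-1}2(\nu+2t+1)=2\phi(B)-2\phi(b)$. Using the lowest degrees in $H_A$ and $H_B$, we obtain
\[
\deg f\ \ge\ 2\phi(B)-\phi(b)-\phi(b')-2\tbinom A2-2\tbinom B2 .
\]
Now
\begin{align*}
\phi(B)-\phi(b)-\tbinom A2+\tbinom a2-\tbinom B2+\tbinom b2
&=n(\nu+2b+n)-n(a+b+n-1)\\&=n(\kappa+1),
\end{align*}
and the same holds with primes. Adding the two identities gives
\[
\deg f+s\ \ge\ (n+n')(\kappa+1).
\]
This proves the first claim.

If $\deg f+s=0$, then $n=n'=0$, so $G=G'$. Also $z=1$, and $h$ and $h'$ lie in the lowest components of $H_B$ and $H_A$, which have rank one. So the algebra of degree zero endomorphisms of $G$ is a cyclic $\Bbbk$-module, and is therefore spanned by its identity. It is free by Corollary~\ref{cor-nonzero} and \eqref{eq-div}.
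\end{proof}

\begin{prop}\label{prop-dec}
Every 1-morphism $\la\to\nu$ in $\Ud$ is a direct sum of shifts of canonical 1-morphisms, with uniquely determined multiplicities. In particular, these shifts are exactly the indecomposable 1-morphisms.
\end{prop}

\begin{proof}
In every weight, $\E\F$ is a summand of a sum of shifts of $\F\E$ and $\one$. Induct on the number of pairs in a word with $\E$ to the left of $\F$, and then apply \eqref{eq-div}. This shows that every 1-morphism is the image of an idempotent $e$ on a finite sum $Y$ of shifts $q^d\pi^pG$ of canonical 1-morphisms.

By Proposition~\ref{prop-hom}, a map in $\Ud$ between two such shifts is zero, or is a scalar on a single shift, or strictly lowers $d$. The maps that lower $d$ form a nilpotent ideal of $\operatorname{End}(Y)$. The scalar components form a complementary subalgebra, which is a product of matrix algebras over $\Bbbk$. Let $\bar e$ be the component of $e$ in this subalgebra. The unit $e\bar e+(1-e)(1-\bar e)$ conjugates $\bar e$ to $e$. Finitely generated projective $\Bbbk$-modules are free, so the image of $\bar e$ is a sum of shifts of canonical 1-morphisms.

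Finally, the scalar components of an isomorphism between two such sums form invertible matrices. Hence the multiplicities agree.
\end{proof}

\subsection{The main theorem}
\begin{thm}\label{thm-main}
There is an isomorphism of $\A_\pi$-algebras $\gamma\colon\AU\to K_0(\Ud)$ with
\[
\gamma(E^{(a)}1_\la)=[\E^{(a)}\one_\la],\qquad \gamma(F^{(b)}1_\la)=\pi^{b(\la+1)}[\F^{(b)}\one_\la].
\]
It takes the canonical basis to the classes of the indecomposable 1-morphisms, one from each orbit under shifts. When $\la=b-a$, we have $\E^{(a)}\F^{(b)}\one_\la\cong\pi^{ab}\F^{(b)}\E^{(a)}\one_\la$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop-dec}, $K_0(\Ud)$ is free over $\A_\pi$ on the classes of the canonical 1-morphisms. By \eqref{eq-K0} and \eqref{eq-div}, the stated formulas define a homomorphism
\[
\dot U_{q,\pi}\to\Q(q)^\pi\otimes_{\A_\pi}K_0(\Ud).
\]
Relation \eqref{eq-cover} shows that the canonical basis elements span $\dot U_{q,\pi}$. They map to the basis just described, up to powers of $\pi$, so the homomorphism is bijective. The image of $\AU$ lies in $K_0(\Ud)$ and contains its basis, so it equals $K_0(\Ud)$.

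When $\la=b-a$, Proposition~\ref{prop-dec} applies to both families. Thus $\E^{(a)}\F^{(b)}\one_\la$ is a shift of a single $\F^{(b')}\E^{(a')}\one_\la$. By \eqref{eq-K0}, the coefficient of $[\F^{(b)}\E^{(a)}\one_\la]$ in its class is $\pi^{ab}$.
\end{proof}

\section{Biadjointness, cyclicity, and the extended relations}\label{sec-extra}

The presentation in \cite[Section 3.2]{EL} includes a second cap and cup, and further relations. Brundan and Ellis \cite{BE} derived these from Definition~\ref{def-U} when $2$ is invertible. We show that they also follow quickly from Lemma~\ref{lem-slide}.

Dually to \eqref{eq-c}, there are a unique $d\colon\one_\la\to\E\F\one_\la$ and unique endomorphisms $y_i$ of $\one_\la$, with $y_0=1$ and $y_i=0$ for $i<0$, such that
\begin{equation}\label{eq-d}
\ep_kd=-y_{k+1-\la}\quad(k\ge0),\qquad\sigma d=\sum_k(-1)^{k+1}\eta_ky_{-\la-k}.
\end{equation}
Up to sign, $d$ and $y_i$ are the images of $c$ and $z_i$ under $\omega$. Put $\sigma'=(c\E\F)(\F\tau\F)(\F\E d)$.

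\begin{prop}\label{prop-extra}
The following hold in $\U$, where $\la$ is the rightmost weight.
\begin{enumerate}
\item $(\E c)(d\E)=1$ and $(c\F)(\F d)=(-1)^{\la+1}$.
\item $(\E x^*)d=(-1)^\la\big((x\F)d-2dy_1\big)$.
\item The mate of $\tau$ with respect to $c$ and $d$ is $\pm\tau^*$.
\item $1_{\E\F}=-\sigma'\sigma-\sum_{i,j}(-1)^{(i+\la+1)(j+1)}z_{\la-1-i-j}(x^i\F)\,d\,\ep_j$.
\item $\sum_{i+j=m}z_iy_j=0$ for $m>0$ and $\la>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Compose \eqref{eq-slide} with $d\E$. If $\la\ge-1$, only the term with $i=0$ and $j=\la+1$ survives, and it equals $1$. If $\la\le-2$, we get $\sum_k(-1)^k\tr(\tau x_1^k)(y_{-\la-2-k}\E)$. For $k\le-\la-2$, equations \eqref{eq-dot}, \eqref{eq-c}, and \eqref{eq-trtau} give $\tr(\tau x_1^k)=(-1)^k\delta_{k,-\la-2}$, so the sum is again $1$. The other zigzag $\theta=(c\F)(\F d)$ is a scalar by Proposition~\ref{prop-hom}. The interchange law and the first zigzag give $c(\theta\E)=(-1)^{\la+1}c$, which determines it.

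(2) Applying $\omega$ to \eqref{eq-sdot} gives $\sigma(\E x^*)=-\eta\ep-(x^*\E)\sigma$. Also $\ep_k(\E x^*)=(-1)^k\ep_{k+1}$ and $(x^*\E)\eta_k=(-1)^k\eta_{k+1}$. Hence $(\E x^*)d$ satisfies \eqref{eq-d} with $y_i$ replaced by $(-1)^{\la+i+1}y_{i+1}$. By \eqref{eq-sdot}, $(x\F)d$ satisfies it with $y_i$ replaced by $y_{i+1}$. So the difference of the two sides of (2) satisfies \eqref{eq-d} with $y_i$ replaced by
\[
(-1)^\la\big((-1)^{i+1}y_{i+1}-y_{i+1}+2y_iy_1\big).
\]
This vanishes for $i\le0$. Since $\rho_\la$ is invertible, the difference is zero.

(3) By \eqref{eq-div} and Proposition~\ref{prop-hom}, the mate equals $\beta\tau^*$ for a non-zero scalar $\beta$. By (2), the mate of $x_1$ is $\pm x_1^*\pm2\F^2y_1$. Taking the mate of $\tau x_1\tau=\tau$ and using $(\tau^*)^2=0$ gives $\beta^2=\pm\beta$.

(4) Take \eqref{eq-slide} in weight $\la-2$, add $\F$ on the right, precompose with $\E\F d$, and use (1).

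(5) Compose \eqref{eq-curl} for $k=m-1$ with $d$, and use $\sigma d=0$.
\end{proof}

Parts (1)--(3) are biadjointness and odd cyclicity. Part (5) identifies $z_1,\dots,z_\la$ with the fake bubbles, up to sign. By (1) and (3) we have $\omega(\sigma')=\pm\sigma'$, so (4) and its image under $\omega$ are the extended $\mathfrak{sl}_2$ relations. Equations \eqref{eq-c}, \eqref{eq-curl}, and \eqref{eq-d} give the curl relations and the values of bubbles of non-positive degree. To make the degree zero bubbles equal to $1$, multiply both $c$ and $d$ in the adjunction for $\E\one_\la$ by $-1$ if $\la\ge-1$, and by $(-1)^\la$ if $\la<-1$.

These are the additional relations of \cite{EL}. Conversely, they exhibit an inverse to $\rho_\la$, so the longer presentation defines the same 2-category. We have written the signs in the conventions of Section~\ref{subsec-conv} and have not transcribed them into the dashed-strand notation of \cite{EL}. In the February 2014 version of \cite{EL}, the dot relation takes an exceptional form on the strand between the weights $-1$ and $1$. Part (2) shows that no exception occurs in the 2-category of \cite{BE}, which we follow on this point.

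\end{document}
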